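# An Axiomatic Approach to Mediation Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the interventionist theory of mediation, a trial that assigned all components of a treatment together identifies what would happen if they were assigned separately. Identification rests on an expanded causal graph with no recanting witness. We prove a converse that presupposes no graph, no time order and no cross-world counterfactuals. Consider any assumption about a factorial trial with finitely many outcomes that (i) still applies when a component is assigned by lottery, (ii) identifies the unobserved arms under positivity without restricting the observed ones, and (iii) does so continuously. We show that the outcome can then be resolved into a sequence of steps, each governed by one component, and that the identifying formula is the g-formula for this sequence. If the outcome is a list of variables, all continuous or all with at least three levels, and the assumption ignores how they are coded, then it is exactly that of an expanded DAG with no recanting witness. We deduce a uniqueness theorem for Pearl's mediation formula and an impossibility theorem for parallel mediators. For two components we also find every further formula that becomes available when all outcomes have positive probability. None is a rational function.

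**Keywords:** causal inference; mediation analysis; separable effects; g-formula

## 1. Introduction

Robins and Greenland (1992) defined direct and indirect effects by nested counterfactuals, and Pearl (2001) showed that independent errors identify them through the mediation formula. Robins and Richardson (2010) and Robins, Richardson and Shpitser (2020), hereafter RRS, obtained the same formula with no cross-world assumption. They split the treatment into components and ask for all the arms of a factorial trial, given only those in which the components were set alike. These are identified when the expanded causal graph has no recanting witness or, with hidden variables, no recanting district.

Thus two theories with different foundations arrive at the same formulae and stop at the same obstacle. Beyond it one can compute bounds (Levis and Bonvini, 2026), but it is natural to ask whether some third theory would do better. Is there a nonparametric identifying assumption that lets a variable respond to two components at once? Is there one that needs no ordering of the mediators? The known completeness theorems (Avin et al., 2005; Shpitser, 2013) do not say, since they decide what is identified after a graph and its semantics have been fixed.

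Here we answer these questions without fixing either. Section 2 reviews the existing formulae and gives an example of a different kind. Section 3 places three requirements on an identifying assumption and determines all assumptions that meet them. The requirements force:

1. a factorization of the likelihood into one mechanism per component;
2. an ordering of the steps by which the outcome is generated;
3. the absence of any step that responds to two components;
4. the g-formula.

These are the premises and the conclusion of the interventionist theory, so that theory is necessary as well as sufficient. Section 4 describes, for two components, what changes when identification is required only for laws of full support.

We know of no earlier characterization of this kind. Axiomatizations of causal models, such as Halpern (2000) and Sadeghi and Soo (2025), begin with variables and interventions on them. Bravo-Hermsdorff et al. (2023) and Xu et al. (2024) predict unseen combinations of interventions from a factorization, which they assume and we derive. The closest result in spirit is Gurvich's (1982) characterization of the deterministic game forms that arise from trees. Other debts are noted where they occur.

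## 2. Approaches To Identifying Four Arms From Two

A treatment has $p\ge2$ components. An *arm* $a=(a_1,\dots,a_p)$ assigns a level to each, and $P_a$ is the law in that arm of everything recorded after treatment. The observed arms are those with $a_1=\dots=a_p$. When $p=2$ we follow RRS in calling the components $N$ and $O$ and their levels $n$ and $o$.

### 2.1 Identification Under An Expanded Graph

Suppose we record a mediator $M$ and a response $Y$. If $O$ does not affect the law of $M$, and $N$ does not affect the law of $Y$ given $M$, then

$$P_{n,o}(m,y)=P_{n,n}(m)\,P_{o,o}(y\mid m).\tag{1}$$

Summing over $m$ gives the mediation formula.

More generally, order the recorded variables $V_1,\dots,V_K$ and assign a component $c(k)$ to each. The corresponding *DAG model* states that

$$P_a(v_k\mid v_1,\dots,v_{k-1})\ \text{ depends on }a\text{ only through }a_{c(k)},\qquad k=1,\dots,K.\tag{2}$$

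These are the dismissible component conditions of Stensrud et al. (2022). They describe the expanded graph in which the parents of $V_k$ are its predecessors and one component. Sparser graphs, and hidden variable graphs in which each district has at most one component as a parent, give submodels. Under (2) every factor of $P_a$ can be read from an observed arm, and their product is the edge g-formula (Shpitser and Tchetgen Tchetgen, 2016).

### 2.2 A Hypothetical Trial With Competing Events

Suppose $N$ acts on a tumor and $O$ on the heart. Within a year, a fatal tumor event occurs with probability $\xi_n$, and independently a fatal cardiac event occurs with probability $\eta_o$. If both occur, the tumor event comes first with a known probability $w$. Then

$$\begin{aligned}
P_{n,o}(\text{alive})&=(1-\xi_n)(1-\eta_o),\\
P_{n,o}(\text{tumor death})&=\xi_n\{1-(1-w)\eta_o\},\\
P_{n,o}(\text{cardiac death})&=(1-w\xi_n)\,\eta_o .
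\end{aligned}\tag{3}$$

For $w=0$ or $w=1$ this is the usual discrete-time analysis, which places one cause before the other. For $0<w<1$ there is no such order, and the outcome responds to both components. Nevertheless, we will see that two arms identify all four whenever the three outcomes have positive probability. So the g-formula is not the only conceivable answer.

### 2.3 Identification Under A Structured Tree

Let $\mathcal X$ be a finite set of outcomes. A *structured tree* $T$ is a rooted tree whose leaves are the outcomes, in which each internal node $C$ has at least two children and a label $c(C)\in\{1,\dots,p\}$. We identify a node with the set of leaves below it. The name follows the trees of Robins (1986); see also Shafer (1996).

The *tree model* states that, for each node $C$ of positive probability and each child $C'$, the probability $P_a(C'\mid C)$ depends on $a$ only through $a_{c(C)}$.

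Let $P_1,\dots,P_p$ be the laws of $p$ arms with a common support. Under the tree model, the arm that takes its $j$th component from the $j$th of them has law

$$\Phi_T(P_1,\dots,P_p)(x)=\prod_{C\to C'}P_{c(C)}(C'\mid C).\tag{4}$$

The product is over the edges from the root to $x$, and the value is zero off the common support. This is the g-formula for $T$. A DAG model is the special case in which the variables are revealed one at a time, in the same order on every branch.

Merging a node into a parent with the same label leaves (4) unchanged. We call a tree *reduced* if no such merger is possible.

## 3. Axiomatic Theory Of Mediation

### 3.1 Three Requirements On An Identifying Assumption

We now assume nothing about $\mathcal X$ except that it is finite.

An *array* is a family $(P_a)$ of laws on $\mathcal X$, indexed by a product $\mathcal A_1\times\dots\times\mathcal A_p$ of finite nonempty sets of levels. We adopt a *positivity* convention: all laws in an array have the same support, which may be any nonempty subset of $\mathcal X$.

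An array is *square* if every $\mathcal A_j$ equals $\{1,\dots,L\}$ for one $L$. Its *diagonal* is the list of laws $P_{(\ell,\dots,\ell)}$, which is what a trial of $L$ undivided treatments reveals.

A *model* $\mathcal M$ is any class of arrays. We consider three requirements.

* **(A1) Closure under lotteries.** Let $(P_a)\in\mathcal M$. For each $j$, let $\mu_j(\cdot\mid b_j)$ be a finite family of distributions on $\mathcal A_j$. Then the array $Q_b=\sum_aP_a\prod_j\mu_j(a_j\mid b_j)$ is in $\mathcal M$.
* **(A2) Nonparametric identification.** Every finite list of laws with a common support is the diagonal of exactly one array in $\mathcal M$.
* **(A3) Continuity.** That array depends continuously on the list.

To understand (A1), suppose a pharmacist chooses between two versions of $N$ by tossing a coin, and does not record the toss. The result is a third version of $N$. An assumption about how $N$ acts should cover it too. Taking each $\mu_j(\cdot\mid b_j)$ to be a point mass shows that levels may also be renamed, deleted or duplicated.

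Uniqueness in (A2) is identification. Existence says that the model imposes nothing on the observed arms beyond positivity. Condition (A3) makes plug-in estimation consistent.

**Theorem 1.** *A model satisfies (A1)–(A3) if and only if it is the model of a structured tree. The reduced tree is unique.*

**Remarks:**

1. No requirement can be dropped. The square arrays $P_{n,o}=(Q_n+Q_o)/2$ satisfy (A2) and (A3). Using unrelated trees for different supports satisfies (A1) and (A2). The class of all arrays satisfies (A1) but fails uniqueness in (A2). Model (3) with $0<w<1$ shows that existence is needed; see Section 4.
2. The requirements concern only the laws $P_a$. They apply equally if $P_{n,o}$ is read as the law of the nested counterfactual $(M(n),Y(o,M(n)))$. They also apply if one component is a treatment policy and the other is the population treated, in which case (4) is the g-formula of Robins (1986).
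3. The theorem shows that some order must exist. Substantive knowledge is still needed to choose it, since the reversed factorization $P(y)P(m\mid y)$ also defines a tree.

We first prove sufficiency.

*Proof:* In a tree model, (4) computes every arm from the diagonal, and any list with a common support yields an array in the model. This is (A2). When such lists converge to another, (4) converges at each outcome in the limiting support. The limits sum to one, so the remaining mass tends to zero. This is (A3).

For (A1), let $C$ be a node of positive probability. Write $P_a(C)=\prod_jk_j(a_j,C)$, where $k_j$ is the product of the transition probabilities out of nodes labeled $j$ on the path to $C$. Then $Q_b(C)=\prod_j\bar k_j(b_j,C)$, where $\bar k_j$ is the average of $k_j$ under $\mu_j$. On passing from $C$ to a child $C'$, only the factor with $j=c(C)$ changes. Hence $Q_b(C'\mid C)$ depends only on $b_{c(C)}$. ∎

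The last step is Kuhn's (1953) argument that mixed strategies are behavior strategies. Necessity is proved in Sections 3.2 and 3.3, and uniqueness in Section 3.4.

### 3.2 From Identification To Factorization

Assume (A1) and (A2). Given $\mathbf P=(P_1,\dots,P_p)$ with a common support, let $\Phi(\mathbf P)$ be entry $(1,2,\dots,p)$ of the array with diagonal $\mathbf P$. We call $\Phi$ the *formula* of the model.

**Lemma 1.** *The formula determines the model. For laws with a common support it satisfies:*

* *(R1) $\Phi(P,\dots,P)=P$.*
* *(R2) $\Phi\big(\Phi(\mathbf P^1),\dots,\Phi(\mathbf P^p)\big)=\Phi(P^1_1,\dots,P^p_p)$.*
* *(R3) Given a position $j$, laws $P,P'$ and $\lambda\in[0,1]$, there is a law $P''$ such that, whatever the other arguments,*
$$\Phi(\dots,P'',\dots)=\lambda\,\Phi(\dots,P,\dots)+(1-\lambda)\,\Phi(\dots,P',\dots).$$

*Proof:* Take an array in $\mathcal M$ and arms $a^1,\dots,a^p$. By (A1) we may form a new array in which level $\ell$ of component $j$ is $a^\ell_j$. Its diagonal is $(P_{a^1},\dots,P_{a^p})$, so

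$$\Phi(P_{a^1},\dots,P_{a^p})=P_{(a^1_1,\dots,a^p_p)}.\tag{5}$$

Applying (5) to an array whose diagonal lists all the laws involved gives (R1) and (R2).

For (R3), add to such an array a level of component $j$ that is a lottery between the levels of $P$ and $P'$. Let $P''$ be the law of the arm that uses this lottery, with the level of $P$ for all other components. Then $P''=\lambda P+(1-\lambda)\Phi(P,\dots,P',\dots,P)$ does not depend on the other arguments, and (5) gives the identity.

By (5) and (A2), $\Phi$ determines the square arrays in $\mathcal M$. By (A1), any other array is in $\mathcal M$ exactly when the square array obtained by duplicating and renaming its levels is. ∎

Let $\Delta$ be the open simplex of laws with support $\mathcal X$, where $|\mathcal X|\ge2$, and fix a reference law $R\in\Delta$. Products and ratios of functions on $\mathcal X$ are pointwise. Define

$$f_j(P)=\Phi(R,\dots,P,\dots,R)/R,\qquad F_j=\{f_j(P):P\in\Delta\},$$

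where $P$ is in position $j$. Thus $f_j(P)$ records the effect of transferring one component into the reference treatment. The constant function $1$ belongs to $F_j$.

On $F=F_1\times\dots\times F_p$ put $B(f_1,\dots,f_p)=\Phi(Rf_1,\dots,Rf_p)$. Then (R1) and (R2) give

$$f_j(\Phi(\mathbf P))=f_j(P_j),\qquad\Phi(\mathbf P)=B\big(f_1(P_1),\dots,f_p(P_p)\big).\tag{6}$$

In particular $B(1,\dots,f,\dots,1)=Rf$. Write $B_x$ for the probability that $B$ assigns to $x$. The next result is proved in the Appendix, using only laws in $\Delta$.

**Lemma 2.** *Assume (A1)–(A3).*

* *(a) There are linear spaces $S_j$ of functions with mean zero under $R$ such that $F_j$ is the set of strictly positive elements of $1+S_j$. Their dimensions $d_j$ sum to $|\mathcal X|-1$.*
* *(b) $B$ is a bijection from $F$ to $\Delta$ that is affine in each argument. Its multi-affine extension sends the relative boundary of $F$ to laws without full support.*
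* *(c) For each outcome $x$ there is a $j$ with $d_j\ge1$ such that*
$$B_x(f_1,\dots,f_p)=f_j(x)\,B_x(f_1,\dots,f_{j-1},1,f_{j+1},\dots,f_p).$$

Part (c) splits off one component for each outcome. We split off the rest by passing to a smaller support.

**Proposition 1.** *Under (A1)–(A3), for all $R,P_1,\dots,P_p\in\Delta$,*

$$\Phi(P_1,\dots,P_p)=R\prod_{j=1}^pf_j(P_j).\tag{7}$$

*Proof:* We use induction on $|\mathcal X|$, the case of one outcome being trivial. The arrays supported within a proper subset of $\mathcal X$ again satisfy (A1)–(A3). So (7) holds for laws with any smaller common support.

Fix $x$ and take $j$ from Lemma 2(c). The set $F_j$ is bounded and has positive dimension, so $1$ lies between two of its boundary points. One of them, $f^*$, has $f^*(x)>0$. For $\mathbf g\in\prod_{i\ne j}F_i$, let $D(\mathbf g)$ be the value of $B$ with $f^*$ in position $j$ and $\mathbf g$ elsewhere.

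A nonnegative affine function on a relatively open convex set is either positive or identically zero. Applying this to one argument at a time shows that all the laws $D(\mathbf g)$ have the same support. This support contains $x$, and by Lemma 2(b) it is smaller than $\mathcal X$.

On $F$, (R2) says that $\Phi(B(\mathbf f^1),\dots,B(\mathbf f^p))=B(f^1_1,\dots,f^p_p)$. Let the $j$th entry of every $\mathbf f^i$ tend to $f^*$. By (A3),

$$\Phi\big(D(\mathbf g^1),\dots,D(\mathbf g^p)\big)=D\big((g^i_i)_{i\ne j}\big).$$

Now apply the induction hypothesis with reference law $D(\mathbf 1)$ and all arguments equal to $D(\mathbf g)$. It gives

$$\frac{D_x(\mathbf g)}{D_x(\mathbf 1)}=\prod_{i\ne j}\frac{D_x(1,\dots,g_i,\dots,1)}{D_x(\mathbf 1)}.$$

By Lemma 2(c), the left side is $B_x/R(x)$ evaluated with $1$ in position $j$ and $\mathbf g$ elsewhere, and the right side is $\prod_{i\ne j}g_i(x)$. Using Lemma 2(c) once more, $B_x(\mathbf f)=R(x)\prod_if_i(x)$. With (6) this is (7). ∎

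Since (7) is a probability law, $E_R\prod_j(1+s_j)=1$ for all small $s_j\in S_j$. Comparing multilinear terms,

$$E_R\prod_{j\in J}s_j=0\qquad\text{for every nonempty }J\text{ and all }s_j\in S_j.\tag{8}$$

In particular the $S_j$ are mutually orthogonal. Counting dimensions, they span all functions with mean zero.

### 3.3 From Factorization To A Causal Order

Model (3) also factorizes, so (7) does not by itself give a tree. The following lemma, proved in the Appendix, isolates the only obstruction. For $Z\subset\mathcal X$, write $P/Z$ for the law obtained by merging $Z$ into a single outcome.

**Lemma 3.** *Suppose (7) holds and at least two of the $d_j$ are positive. Then at least one of the following is true.*

* *(a) There are components $i\ne j$, an outcome $x$, and functions $f\in1+S_j$ and $g\in1+S_i$ that both vanish at $x$ and are positive elsewhere.*
* *(b) There are a set $Z$ with $2\le|Z|<|\mathcal X|$ and maps $\Phi^{\rm in},\Phi^{\rm out}$ such that, for all $\mathbf P\in\Delta^p$,*
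$$\Phi(\mathbf P)(\cdot\mid Z)=\Phi^{\rm in}\big(P_1(\cdot\mid Z),\dots,P_p(\cdot\mid Z)\big),\qquad\Phi(\mathbf P)/Z=\Phi^{\rm out}(P_1/Z,\dots,P_p/Z).$$

*Proof of necessity in Theorem 1:* It suffices to find a tree $T$ with $\Phi=\Phi_T$ on $\Delta^p$. Continuity then extends the equality to all supports, and Lemma 1 shows that the models agree. We use induction on $|\mathcal X|$, the case of one outcome again being trivial.

If only one $d_j$ is positive, then (7) gives $\Phi(\mathbf P)=P_j$. This is the formula of a tree with a single internal node. Otherwise Lemma 3 applies.

Suppose (a) holds. For $0\le t<1$ put $P_i=R(1-t+tf)$, and put $P_k=R(1-t+tg)$ for every $k\ne i$. By (6) and (7), $f_k(P_k)=1$ for all $k$, so $\Phi(\mathbf P)=R$. As $t\to1$ the arguments tend to laws with common support $\mathcal X\setminus\{x\}$. By (A3) and the positivity convention, $R$ has that support too. This is a contradiction.

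So (b) holds. Hold the conditional laws on $Z$ fixed and let every $P_j(Z)$ tend to one. By (A3), $\Phi^{\rm in}$ is the restriction of $\Phi$ to laws with support $Z$. Next hold the laws $P_j/Z$ fixed and let the conditional laws tend to a point mass at some $z\in Z$. By (A3), $\Phi^{\rm out}$ is the restriction of $\Phi$ to laws with support $(\mathcal X\setminus Z)\cup\{z\}$.

Both supports are smaller than $\mathcal X$, so both restrictions are tree formulae. Attaching the first tree at the leaf $z$ of the second gives $T$. ∎

### 3.4 Recovering The Expanded Graph

Say that component $i$ *controls* an event $E$ if $P_a(E)$ depends only on $a_i$ in every array of the model. Equivalently, $\Phi(\mathbf P)(E)=P_i(E)$ for all $\mathbf P$.

**Lemma 4.** *In the model of a reduced tree, component $i$ controls an event $E\ne\emptyset,\mathcal X$ if and only if $i$ labels the root and $E$ is a union of children of the root.*

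*Proof:* Sufficiency follows from (4). For necessity, note that if the common support is $\{x,y\}$, then $\Phi_T(\mathbf P)=P_j$, where $j$ labels the smallest node containing both outcomes. So if $i$ controls $E$, this label is $i$ whenever $x\in E$ and $y\notin E$.

If $E$ splits a node $C$, we can choose such $x$ and $y$ in different children of $C$. Hence every node split by $E$ has label $i$. The root is split, so it has label $i$. None of its children has label $i$, so none is split. ∎

Thus the model determines the label and the children of the root. Restricting to laws supported in a child determines the next level, and so on. This proves uniqueness in Theorem 1. It also gives an impossibility result.

**Corollary 1.** *Under (A1)–(A3), at most one component controls a nontrivial event. In particular, there is no such model in which $N$ alone determines the law of one nonconstant mediator and $O$ alone determines the law of another.*

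Now let the outcome be a list of variables $(V_1,\dots,V_K)$. Call a model *coding invariant* if it is unchanged by permuting the values of any one variable.

We also allow continuous variables with values in $[0,1)$. In that case laws have Lebesgue densities, common support means mutual absolute continuity, and continuity refers to total variation. Permutations are replaced by Borel bijections that preserve Lebesgue measure.

**Theorem 2.** *Suppose the variables are all continuous, or all take finitely many values and at least three. A coding invariant model satisfies (A1)–(A3) if and only if it is the DAG model (2) for some ordering of the variables and some assignment of components.*

*Proof:* We treat the finite case here and the continuous case in the Appendix. DAG models are tree models, so only necessity needs proof.

By uniqueness, recoding a variable permutes the children of the root of the reduced tree. Suppose a child $C$ contains outcomes $x$ and $y$ with $x_k\ne y_k$. A permutation of the values of $V_k$ that fixes $x_k$ fixes $x$, and so maps $C$ to itself. The same holds for $y_k$. With at least three values, these permutations generate all permutations.

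Hence each variable is either constant on $C$ or ranges freely on it. So $C$ is a level set of a nonempty collection $V_I$ of variables. Recoding acts transitively on outcomes, so the children are exactly the level sets of $V_I$.

Place these variables first and assign them the label of the root. Recoding $V_I$ shows that all the subtrees are the same tree on the remaining variables, and this tree is again coding invariant. Induction on $K$ completes the proof. ∎

Three levels are needed because a tree on two binary variables may begin by revealing their sum modulo two. In the basic mediation problem this possibility is excluded by the meaning of a direct effect.

**Corollary 2.** *Let $M$ and $Y$ each take finitely many values and at least two, and let $p=2$. Suppose a coding invariant model satisfies (A1)–(A3), that $O$ never affects the law of $M$, and that $O$ has an effect in some array. Then its formula is the mediation formula (1).*

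*Proof:* By Lemma 4 the root has label $N$ and its children refine the level sets of $M$. A partition invariant under all permutations is trivial or consists of singletons. So the children are either the level sets of $M$ or single outcomes. In the second case $O$ never has an effect. In the first, each child has label $O$, and by the same argument its own children are single outcomes. ∎

## 4. Identification Under Full Support

The positivity convention says that an outcome impossible in every observed arm is impossible in the others. This is a real restriction.

### Example: The Competing Events Trial

In (3), take $0<w<1$, $(\xi_0,\eta_0)=(1,\tfrac12)$ and $(\xi_1,\eta_1)=(\tfrac12,1)$. Both kinds of death occur in each observed arm and nobody survives. Yet the model predicts that a quarter of subjects survive when $n=1$ and $o=0$. It extrapolates beyond the support of the data.

To admit such models, we now impose (A1)–(A3) only on laws in $\Delta$, and speak of a *full support model*. Call its formula *rational* if it is a ratio of polynomials in the observed probabilities whose denominator does not vanish on $\Delta^p$. Any formula built from marginal probabilities, conditional probabilities, sums and products is rational.

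**Theorem 3.** *Let $p=2$ and fix $R\in\Delta$.*

*(i) The full support models are exactly the models*

$$P_{n,o}=R\,f_n\,g_o,\qquad0<f_n\in1+S,\quad0<g_o\in1+S^\perp,\tag{9}$$

*where $S$ and $S^\perp$ are orthogonal complements in the space of functions with mean zero under $R$. The factor $f_n$ is the unique maximizer of $\sum_xP_{n,n}(x)\log f(x)$ over positive $f\in1+S$.*

*(ii) The formula is rational if and only if it is the g-formula of a structured tree.*

*Proof:* (i) Lemmas 1 and 2 apply to full support models. When $p=2$, Lemma 2(c) already gives (7), and (8) then gives $S_2=S_1^\perp$. So the formula is that of (9), and it remains to show that (9) satisfies (A1)–(A3).

Convexity gives (A1). For $P\in\Delta$, the function $E_P\log f$ is strictly concave on the bounded set of positive $f\in1+S$ and tends to $-\infty$ at its boundary. It therefore has exactly one critical point. A point $f$ is critical exactly when $g=P/(Rf)$ is orthogonal to $S$. In that case $E_R[g(f-1)]=0$ gives $E_Rg=1$, so $g\in1+S^\perp$.

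Thus $(f,g)\mapsto Rfg$ is a continuous bijection onto $\Delta$, which gives (A2). By invariance of domain it is a homeomorphism, which gives (A3).

(ii) Tree formulae are rational. Conversely, suppose $f_1(P)=U(P)/W(P)$ for polynomials with $W\neq0$ on $\Delta$. The identity $U(Rfg)=f\,W(Rfg)$ holds for positive $f$ and $g$. Being polynomial, it holds for all $f\in1+S$ and $g\in1+S^\perp$.

In case (a) of Lemma 3, move $f$ and $g$ slightly further from $1$ along their rays. Both become negative at $x$ and stay positive elsewhere. Then $P=Rfg$ lies in $\Delta$, and the identity gives $f=f_1(P)>0$. This is a contradiction.

So either $\Phi$ returns one of its arguments, or case (b) holds. In the latter case the proof of Lemma 3 shows that $\Phi^{\rm in}$ and $\Phi^{\rm out}$ are again formulae of the form (9). They are rational, as we see by fixing the merged laws or the conditional laws in $\Phi$. Induction on $|\mathcal X|$ gives a tree. ∎

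The maximization in (i) is the device by which Gill, van der Laan and Robins (1997) showed that coarsening at random places no restriction on finite data. Given (i), part (ii) is close to known facts about linear models. Their likelihood equations have one solution per bounded region of a hyperplane arrangement (see Huh and Sturmfels, 2014), and a single region corresponds to a series-parallel matroid (Brylawski, 1971; Zaslavsky, 1975).

Model (3) is an instance of (9) with $\dim S=1$, which proves the identification claimed in Section 2.2. For $0<w<1$ it extrapolates, so its formula is not rational. Recovering $\xi_n$ requires solving a quadratic equation.

### 4.1 Implications Shared By All Models

**Corollary 3.** *Four laws in $\Delta$ form an array in some full support model if and only if*

$$P_{0,0}\,P_{1,1}=P_{0,1}\,P_{1,0}.\tag{10}$$

*Given a nontrivial event $E$, let $\alpha$ and $\beta$ be the sums of $\sqrt{P_{0,0}P_{1,1}}$ over $E$ and its complement. In every such model $\theta=P_{0,1}(E)$ satisfies*

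$$\alpha^2/\theta+\beta^2/(1-\theta)\le1,$$

*and each endpoint of this interval is attained by some model.*

*Proof:* Equation (9) implies (10). Conversely, given (10), take $R=P_{0,0}$ and let $S$ be spanned by $P_{1,0}/R-1$. Since $P_{1,1}$ sums to one, $P_{0,1}/R-1$ lies in $S^\perp$.

The inequality follows by applying Cauchy–Schwarz on $E$ and on its complement to $\sum_xP_{0,0}P_{1,1}/P_{0,1}=1$. At an endpoint, take $P_{0,1}$ proportional to $\sqrt{P_{0,0}P_{1,1}}$ on each of the two sets, and define $P_{1,0}$ by (10). ∎

For trees, (10) is the cut-and-paste property of communication protocols (Bar-Yossef et al., 2004). Xu et al. (2024) derive it for latent factorizations and use it as a test. Corollary 3 shows that a four arm trial which refutes (10) refutes every full support model at once.

Theorem 3 does not extend to three components. Consider the laws on four outcomes given by

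$$(q_0,q_1,q_2,q_3)=\big((1-\xi_1)(1-\xi_2)(1-\xi_3),\ \ \xi_1\{1-\xi_3(1-\xi_2)\},\ \ (1-\xi_1)\xi_2,\ \ \xi_3(1-\xi_2)\big),$$

where component $j$ sets $\xi_j\in(0,1)$. This is a multi-affine bijection onto $\Delta$, with inverse $\xi_1=q_1/(1-q_3)$, $\xi_2=q_2/(1-\xi_1)$, $\xi_3=q_3/(1-\xi_2)$. It defines a rational full support model, but $q_1$ does not factorize. The use of smaller supports in Proposition 1 is therefore essential.

## 5. Conclusion

We have shown that the causal order, the absence of a recanting witness and the g-formula all follow from three requirements that mention none of them. Any other method of identifying the unobserved arms must give something up. It may restrict the observed laws, identify less than the joint law, fail for lotteries over components, be discontinuous, or extrapolate beyond the observed support. Methods based on instruments, proxies, monotonicity or parametric forms typically do one of these, and our results do not classify them.

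## Appendix

### A.1 Proof Of Lemma 2

We use Brouwer's theorem on invariance of domain: a continuous injection from an open subset of $\mathbb R^d$ into $\mathbb R^d$ is an open map. It implies that nonempty open subsets of Euclidean spaces of different dimensions are not homeomorphic.

*The map $B$.* By (6) and (R1), $P\mapsto(f_1(P),\dots,f_p(P))$ is inverse to $B$. By (A3), $B$ is a homeomorphism from $F$ to $\Delta$.

Taking the other arguments equal to $R$ in (R3) gives $f_j(P'')=\lambda f_j(P)+(1-\lambda)f_j(P')$. So $F_j$ is convex, and (R3) with (6) shows that $B$ is affine in each argument. The elements of $F_j$ are positive with mean one. Hence $F_j$ is bounded, and its affine hull is $1+S_j$ for a space $S_j$ of functions with mean zero. We extend $B$ multi-affinely to the product of these hulls.

The relative interior of $F$ is homeomorphic to an open subset of $\Delta$, so $\sum_jd_j=|\mathcal X|-1$. Invariance of domain, applied to $B^{-1}$, then shows that $F$ is relatively open.

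*The boundary.* By compactness, $B$ maps the closure $\bar F$ onto the closed simplex. Suppose $\mathbf f\in\bar F$ and $B(\mathbf f)\in\Delta$. Approximating $\mathbf f$ from $F$ and using the continuity of $B^{-1}$ gives $\mathbf f\in F$. This proves (b).

In particular every $f\in\partial F_j$ has a zero, since $Rf=B(1,\dots,f,\dots,1)$. If a positive element of $1+S_j$ lay outside $F_j$, the segment joining it to $1$ would contain a positive boundary point. This proves (a).

*The factorization.* Let $H_{j,x}$ be the set of $f\in1+S_j$ such that $B_x$ vanishes whenever its $j$th argument is $f$. This is an affine subspace, possibly empty, that does not contain $1$.

If $f\in\partial F_j$, then by (b) the polynomial $\prod_xB_x$, with $f$ in position $j$, vanishes on the relatively open set $\prod_{i\ne j}F_i$. One of its factors therefore vanishes identically. Thus $\partial F_j\subseteq\bigcup_xH_{j,x}$.

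We may discard from this union every $H_{j,x}$ that is not a hyperplane. Indeed, the rays from $1$ that meet such a set lie in a proper affine subspace. The remaining rays meet $\partial F_j$ in a dense set, and a finite union of hyperplanes is closed.

Now fix $x$, and choose $\mathbf f\in\bar F$ such that $B(\mathbf f)$ vanishes at $x$ and nowhere else. Some entry $f_j$ lies in $\partial F_j$, hence in a hyperplane $H_{j,y}$. Then $B_y(\mathbf f)=0$, so $y=x$. Thus $d_j\ge1$ and $H_{j,x}$ is a hyperplane.

With its other arguments fixed, $B_x$ is an affine function of its $j$th argument that vanishes on this hyperplane. All such functions are proportional. One of them is $f\mapsto R(x)f(x)$, obtained by setting the other arguments to $1$. Evaluating at $f=1$ determines the constant of proportionality and gives (c). ∎

### A.2 Proof Of Lemma 3

*Counting facets.* By Lemma 2(a), $\bar F_j=\{f\in1+S_j:f\ge0\}$ is a polytope of dimension $d_j$. If $d_j\ge1$ it has at least $d_j+1$ facets. At least two of the $d_j$ are positive, so these polytopes have at least $\sum_jd_j+2=|\mathcal X|+1$ facets in all.

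To each facet associate the set $Z$ of outcomes at which the points of its relative interior vanish. This set is nonempty, and it is not $\mathcal X$ because $E_Rf=1$. Different facets of one polytope have different sets.

If all these sets are singletons, two of them coincide. They belong to different components, and we have case (a).

*An invariant subspace.* Otherwise, take a facet of some $\bar F_j$ with $|Z|\ge2$, and let $f^*$ be in its relative interior. For $x\in Z$, the affine function $f\mapsto f(x)$ on $1+S_j$ vanishes on the facet and equals one at $f=1$. These conditions determine it. Hence every element of $S_j$ is constant on $Z$.

Let $W_Z$ be the space of functions with mean zero that vanish off $Z$. Any $h\in W_Z$ is orthogonal to $S_j$, so $h=\sum_{i\ne j}h_i$ with $h_i\in S_i$. By (8), $E_R[f^*h_ih_k]=0$ for distinct $i,k\ne j$. Since $f^*h=0$,

$$0=E_R[f^*h^2]=\sum_{i\ne j}E_R[f^*h_i^2].$$

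But $f^*$ is nonnegative, and positive off $Z$, so every $h_i$ lies in $W_Z$.

Thus the orthogonal projection onto each $S_i$ preserves $W_Z$. Being self-adjoint, it commutes with the projection onto $W_Z$. Therefore

$$S_i=(S_i\cap W_Z)\oplus(S_i\cap W_Z^\perp)\qquad\text{for every }i.\tag{11}$$

*Splitting the formula.* For $f\in F_i$, let $\bar f$ be obtained by replacing the values of $f$ on $Z$ by their average under $R(\cdot\mid Z)$, and put $\tilde f=f/\bar f$. The function $f-\bar f$ is the projection of $f-1$ onto $W_Z$, and $\tilde f-1$ is a scalar multiple of it. By (11), both $\bar f$ and $\tilde f$ lie in $F_i$.

Write any $P\in\Delta$ as $R\prod_i\bar f_i\prod_i\tilde f_i$, where $f_i=f_i(P)$. The first product is constant on $Z$. The second equals one off $Z$ and has mean one, so it also has mean one under $R(\cdot\mid Z)$. It follows that

$$P/Z=\Big(R\prod_i\bar f_i\Big)\Big/Z,\qquad P(\cdot\mid Z)=R(\cdot\mid Z)\prod_i\tilde f_i.\tag{12}$$

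Since $B$ is injective, $P/Z$ determines the $\bar f_i$ and $P(\cdot\mid Z)$ determines the $\tilde f_i$. Applying (12) to $\Phi(\mathbf P)$, whose $i$th factor is $f_i(P_i)$, gives case (b). It also shows that $\Phi^{\rm in}$ and $\Phi^{\rm out}$ have the product form (7), with the two families of subspaces in (11). ∎

### A.3 Proof Of Theorem 2 For Continuous Variables

We first check that a DAG model satisfies (A1)–(A3). Mutually absolutely continuous laws have mutually absolutely continuous marginals and, almost surely, conditionals. So the edge g-formula defines a law equivalent to its arguments, which gives (A2). The argument for (A1) in Section 3.1 applies with the density of $(V_1,\dots,V_k)$ in place of the probability of a node.

For (A3), let the arguments converge in total variation to equivalent laws, whose densities are positive exactly on a set $E$, up to null sets. Every subsequence has a further subsequence along which the densities of $(V_1,\dots,V_k)$ converge almost everywhere, for every $k$ and every argument. Their limits are positive almost everywhere on $E$. So the edge g-formula converges almost everywhere on $E$ to its value at the limit, which integrates to one over $E$. Scheffé's lemma gives convergence in total variation.

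Conversely, let $\Phi$ be the formula of a coding invariant model satisfying (A1)–(A3). Lemma 1 holds unchanged, and by (A2) $\Phi$ commutes with recoding.

Call a law an *$r$-step law* if its density is constant on the dyadic cubes of side $2^{-r}$. Consider the recodings that rotate one dyadic interval of that length in one coordinate. The $r$-step laws are exactly the laws fixed by all of them, because a translation invariant measure on a torus is uniform. Hence $\Phi$ maps $r$-step laws to $r$-step laws.

The arrays of $r$-step laws therefore form a coding invariant model on variables with $2^r$ values, and it satisfies (A1)–(A3). For $r\ge2$, the finite case shows that $\Phi$ agrees on these laws with the edge g-formula for some ordering and assignment. There are finitely many choices, so one of them occurs for infinitely many $r$.

Given any equivalent laws, average their densities over the cubes for these values of $r$. The resulting step laws have a common support, and they converge in total variation by martingale convergence. Both formulae are continuous, so they agree at the limit. By Lemma 1 the models agree. ∎
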